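\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the Neumann series of Bessel functions representation for perturbed Bessel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kravchenko, Torba and Castillo-P\'erez expanded the regular solution of $-u''+\bigl(\frac{l(l+1)}{x^2}+q(x)\bigr)u=\omega^2u$ into a Neumann series of Bessel functions with explicit coefficients and with a truncation error uniform in $\omega$. We give a short self-contained proof of their theorem, including the convergence rates, for all $l\ge-1/2$ and all the potentials they admit.

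The decay of the solution in $\omega$ is obtained from Gronwall's inequality and the Schwarz lemma in the coupling constant. The uniform convergence rate is then deduced, by Plancherel's identity, from an elementary factorial bound for the remainder. Transmutation operators, asymptotics of Bessel functions, moduli of smoothness and Jackson's theorem are not used.
\end{abstract}

\section{Introduction}

This note concerns the perturbed Bessel equation
\begin{equation}\label{eq}
-u''+\left(\frac{l(l+1)}{x^2}+q(x)\right)u=\omega^2u,\qquad x\in(0,b],
\end{equation}
with $l\ge-1/2$, $\omega\in\mathbb{C}$ and a complex potential $q$ such that
\begin{equation}\label{hyp}
M:=\int_0^b t^\alpha|q(t)|\,dt<\infty\qquad\text{for some }\alpha\in[0,1],\quad \alpha<l+\tfrac32 .
\end{equation}
Let $u_l(\omega,x)$ be its regular solution, normalized by $u_l(\omega,x)\sim x^{l+1}$ as $x\to0$. For $q\equiv0$ this is the function
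\begin{equation}\label{yl}
y_l(\omega,x):=\frac{2^{l+\frac12}\Gamma(l+\frac32)}{\omega^{l+1}}\sqrt{\omega x}\,J_{l+\frac12}(\omega x)
=\sum_{k=0}^\infty\frac{(-1)^k\omega^{2k}}{(2k)!}\,c_{k,l}\,x^{2k+l+1},
\end{equation}
where $c_{k,l}=\Gamma(l+\frac32)\Gamma(k+\frac12)/\bigl(\sqrt\pi\,\Gamma(k+l+\frac32)\bigr)$.

Kravchenko, Torba and Castillo-P\'erez \cite[Theorem 5.1]{KTC} established the expansion in spherical Bessel functions
\begin{equation}\label{nsbf}
u_l(\omega,x)=y_l(\omega,x)+\sum_{n=0}^\infty(-1)^n\beta_n(x)j_{2n}(\omega x).
\end{equation}
Their theorem includes a formula for $\beta_n$, an error bound of order $N^{-(l+3/2-\alpha)}$ on horizontal strips of the $\omega$-plane, and a factorial error bound on discs. All of this is proved below as Theorem \ref{main}.

The potentials admitted in \cite{KTC} are those with $xq\in L_1(0,b)$ if $l>-1/2$, and with $x^{1-\varepsilon}q\in L_1(0,b)$ for some $\varepsilon>0$ if $l=-1/2$. These are exactly the potentials satisfying \eqref{hyp}. It is also assumed there that $u_l(0,\cdot)$ has no zeros on $(0,b]$ and, for the rate at $l=-1/2$, that \eqref{hyp} holds with an extra logarithmic weight. We need neither assumption. In the range $\alpha>l+1$, a power of $x$ in the factorial bound of \cite{KTC} requires a correction, see Remark \ref{factor}.

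The method of \cite{KTC} extends that of \cite{KNT} for regular equations. The difference $u_l-y_l$ is written as the cosine transform of a kernel $R$, and $R$ is expanded in Legendre polynomials. For continuous $q$, the kernel and its moments are found from two transmutation operators and the mapping property of \cite{CKT}. The general case and the rate rest on an estimate of Kostenko, Sakhnovich and Teschl \cite[Lemma 2.2]{KST}, whose proof uses Bessel and Hankel asymptotics for the Green function and treats $l=-1/2$ separately. That estimate is turned into smoothness of $R$ by the Paley--Wiener theorem and a higher order version of a theorem of Titchmarsh. Smoothness is turned into a rate by Jackson's theorem in $L_2$, and the rate gives the factorial bound. The later papers \cite{KShT,KT21} build on these results to obtain other expansions. The second of them again relies on \cite{KST} and on moduli of continuity.

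We keep the Paley--Wiener theorem, the Legendre expansion and the computation of $\beta_n$ from moments, all as in \cite{KTC}. The rest is replaced by two short arguments.

First, $u_l-y_l$ is not estimated directly. We bound only the size of the solution with potential $\tau q$, for all complex $\tau$ in a large disc. The Schwarz lemma then supplies the additional decay of the difference. Splitting the interval at $1/|\omega|$ and analyticity in the coupling constant (see, e.g., \cite[Chap.~12]{Newton}) are standard devices. Combined in this way, they give the needed consequence of the estimate of \cite{KST} with no special functions.

Second, the factorial bound is proved before the rate and implies it. It shows that the $N$th remainder is negligible at frequencies $|\omega x|\le N$, so its norm is controlled by the decay of $u_l-y_l$ at higher frequencies. The smoothness of $R$ never enters. Such a frequency splitting for Legendre series was used by Jaming, Karoui and Spektor \cite[Sect.~3]{JKS} for almost band-limited functions. A factorial bound of the same type as \eqref{L2} appears in the recent work \cite{KT26} on quadratic pencils, where the rate is derived separately from the Sobolev regularity of the kernels.

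Throughout, $C$ denotes constants depending only on $l$, $\alpha$, $b$ and $M$.

\section{Construction and decay of the regular solution}

Replace $q$ in \eqref{eq} by $\tau q$, $\tau\in\mathbb{C}$, and put $p=\tau q-\omega^2$. The substitution $u=t^{l+1}v$ leads to $(t^{2l+2}v')'=t^{2l+2}pv$. We therefore consider the equation
\begin{equation}\label{volterra}
v(t)=1+\int_0^tK(t,s)p(s)v(s)\,ds,\qquad K(t,s)=\int_s^t(s/y)^{2l+2}\,dy .
\end{equation}
Its kernel satisfies $0\le K(t,s)\le c\,s^\alpha t^{1-\alpha}$. Indeed, for $\alpha<1$ the inequality $(s/y)^{2l+2}\le(s/y)^\alpha$ gives $c=1/(1-\alpha)$. For $\alpha=1$ we have $l>-1/2$, and $c=1/(2l+1)$ works.

For $0<\delta\le b$ set
\[
\mu=\mu(\delta)=\delta^{1-\alpha}\int_0^\delta s^\alpha|p(s)|\,ds .
\]
The $n$th term of the series of successive approximations for \eqref{volterra} is a polynomial in $\omega^2$ and $\tau$, and is bounded on $[0,\delta]$ by $(c\mu)^n/n!$. Taking $\delta=b$, we see that the sum $v$ is an entire function of $(\omega^2,\tau)$ with values in $C[0,b]$. Since $v'(t)=\int_0^t(s/t)^{2l+2}p(s)v(s)\,ds$, we also have
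\begin{equation}\label{inner}
|v(\delta)|\le e^{c\mu},\qquad \delta|v'(\delta)|\le\mu e^{c\mu}.
\end{equation}
The function $u^\tau=t^{l+1}v$ solves the equation with potential $\tau q$, and $u^\tau\sim t^{l+1}$ as $t\to0$. It is the only such solution, because an independent one is $u^\tau\int(u^\tau)^{-2}dt$ and this integral is unbounded near zero. Thus $u^1=u_l$ and $u^0=y_l$.

\begin{proposition}\label{decay}
For all $x\in(0,b]$ and $\omega\in\mathbb{C}$,
\[
|u_l(\omega,x)-y_l(\omega,x)|\le C\min\{x,|\omega|^{-1}\}^{l+2-\alpha}\,e^{|\im\omega|x}.
\]
\end{proposition}

\begin{proof}
Put $\delta=\min\{x,|\omega|^{-1}\}$ and $T=(b/\delta)^{1-\alpha}\ge1$. We claim that
\begin{equation}\label{size}
|u^\tau(x)|\le C\delta^{l+1}e^{|\im\omega|x}\qquad\text{for all }|\tau|\le T .
\end{equation}
For such $\tau$ we have $\delta^{1-\alpha}|\tau|\le b^{1-\alpha}$, hence $\mu(\delta)\le b^{1-\alpha}M+1$. By \eqref{inner}, the function $u=u^\tau$ satisfies
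\[
|u(\delta)|+\delta|u'(\delta)|\le C\delta^{l+1}.
\]
This proves \eqref{size} if $\delta=x$. Otherwise $\delta=1/|\omega|$, and on $[\delta,x]$ we treat all of $W(s)=l(l+1)s^{-2}+\tau q(s)$ as a perturbation:
\[
u(t)=u(\delta)\cos\omega(t-\delta)+u'(\delta)\frac{\sin\omega(t-\delta)}{\omega}
+\int_\delta^t\frac{\sin\omega(t-s)}{\omega}W(s)u(s)\,ds .
\]
Consequently $U(t)=e^{-|\im\omega|t}|u(t)|$ obeys $U(t)\le C\delta^{l+1}+\int_\delta^t\delta|W(s)|U(s)\,ds$. Since $\delta\le\delta^{1-\alpha}s^\alpha$ for $s\ge\delta$,
\[
\int_\delta^x\delta|W(s)|\,ds\le|l(l+1)|+b^{1-\alpha}M,
\]
and \eqref{size} follows from Gronwall's inequality.

The entire function $\tau\mapsto u^\tau(x)-u^0(x)$ vanishes at $\tau=0$. By \eqref{size} and the Schwarz lemma, its modulus at $\tau=1$ is at most $2C\delta^{l+1}e^{|\im\omega|x}/T$. This is the assertion.
\end{proof}

Define $\varphi_k$ by the Taylor expansion
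\begin{equation}\label{phik}
u_l(\omega,x)=\sum_{k=0}^\infty\frac{(-1)^k\omega^{2k}}{(2k)!}\varphi_k(x).
\end{equation}
These are the functions used in \cite{KTC}, as the spectral parameter power series of \cite{CKT} shows. We include the verification.

\begin{lemma}\label{spps}
If $u_0:=u_l(0,\cdot)$ has no zeros on $(0,b]$, then $\varphi_k=(-1)^k(2k)!\,u_0\widetilde X^{(2k)}$, where
\[
\widetilde X^{(0)}=1,\qquad
\widetilde X^{(2k)}(x)=-\int_0^x\frac{1}{u_0^2(t)}\int_0^tu_0^2(s)\widetilde X^{(2k-2)}(s)\,ds\,dt .
\]
\end{lemma}

\begin{proof}
The quotient $w=u_l/u_0$ is an entire function of $\omega^2$ with values in $C[0,b]$, and $w(0)=1$. The Wronskian $u_0^2w'$ has derivative $-\omega^2u_0^2w$. It tends to zero at the origin by \eqref{inner}, because $\mu(\delta)\to0$ as $\delta\to0$. Hence
\[
w(x)=1-\omega^2\int_0^x\frac1{u_0^2(t)}\int_0^tu_0^2(s)w(s)\,ds\,dt .
\]
The double integral is a bounded operator on $C[0,b]$, since $u_0\sim t^{l+1}$. It remains to compare powers of $\omega^2$.
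\end{proof}

\section{A Fourier--Legendre expansion and its remainder}

Let $P_n(t)=\sum_kl_{k,n}t^k$ be the Legendre polynomials. The functions $\sqrt{4n+1}\,P_{2n}$ form an orthonormal basis of $L_2(0,1)$. The only facts about $j_n$ that we need are the classical integrals \cite[(10.54.1), (10.54.2)]{DLMF}
\begin{equation}\label{jn}
j_{2n}(z)=(-1)^n\int_0^1P_{2n}(t)\cos zt\,dt=\frac{(z/2)^{2n}}{(2n)!}\int_0^1(1-t^2)^{2n}\cos zt\,dt .
\end{equation}
We also use the Paley--Wiener theorem \cite[Theorem 19.3]{Rudin}: if $f$ is entire, $|f(z)|\le Ae^{|z|}$ and $f\in L_2(\mathbb{R})$, then $f(z)=\int_{-1}^1\rho(t)e^{izt}dt$ for some $\rho\in L_2(-1,1)$.

\begin{lemma}\label{key}
Let $\sigma>1/2$, and let $f$ be an even entire function with
\[
|f(z)|\le A\min\{1,|z|^{-\sigma}\}\,e^{|\im z|}.
\]
Then $f(z)=\int_0^1r(t)\cos zt\,dt$ for a unique $r\in L_2(0,1)$. Write $r=\sum_{n\ge0}a_nP_{2n}$ and put
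\[
r_N=\sum_{n=0}^Na_nP_{2n},\qquad E_N=\|r-r_N\|_{L_2(0,1)},\qquad
h_N=f-\sum_{n=0}^N(-1)^na_nj_{2n}.
\]
Then
\begin{align}
|h_N(z)|&\le E_N\left(\frac{\sinh 2y}{2y}\right)^{1/2}, && |\im z|\le y,\ N\ge0,\label{L1}\\
|h_N(z)|&\le 6\sqrt N\,E_N\,e^{|\im z|}\,\frac{|z/2|^{2N+2}}{(2N+2)!}, && |z|\le2N,\ N\ge1,\label{L2}\\
E_N&\le C_\sigma A\,N^{1/2-\sigma}, && N\ge1.\label{L3}
\end{align}
Here $C_\sigma$ depends only on $\sigma$, and the quotient in \eqref{L1} equals $1$ for $y=0$.
\end{lemma}

\begin{proof}
The Paley--Wiener theorem and the evenness of $f$ give $r(t)=\rho(t)+\rho(-t)$. It is unique because the cosine transform is injective. By \eqref{jn},
\[
h_N(z)=\int_0^1\bigl(r(t)-r_N(t)\bigr)\cos zt\,dt .
\]
The Cauchy--Schwarz inequality and $|\cos zt|^2\le\cosh2yt$ yield \eqref{L1}.

Since $E_N\to0$, it follows that $h_N=\sum_{n>N}(-1)^na_nj_{2n}$. We have $|a_n|\le\sqrt{4n+1}\,E_N$ for $n>N$, so the second integral in \eqref{jn} gives
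\[
|h_N(z)|\le E_N\,e^{|\im z|}\sum_{n>N}\sqrt{4n+1}\,\frac{|z/2|^{2n}}{(2n)!}.
\]
For $|z|\le2N$ each term of this series is at most half of the preceding one. As $2\sqrt{4N+5}\le6\sqrt N$, we obtain \eqref{L2}.

In particular, since $m!\ge(m/e)^m$ and $(e/4)^2<1/2$,
\[
|h_N(z)|\le6\sqrt N\,2^{-N}E_N\qquad\text{for }0\le z\le N .
\]
Now $r-r_N$ is orthogonal to $r_N$. Plancherel's identity for the cosine transform therefore gives both
\[
\int_0^\infty f\,\overline{h_N}\,dz=\frac\pi2E_N^2
\qquad\text{and}\qquad
\int_0^\infty|h_N|^2\,dz=\frac\pi2E_N^2 .
\]
Split the first integral at $z=N$. On $[0,N]$ use $|f|\le A$ and the bound for $h_N$ just obtained. On $[N,\infty)$ use $|f|\le Az^{-\sigma}$ and the Cauchy--Schwarz inequality. The result is
\[
\frac\pi2E_N^2\le6AN^{3/2}2^{-N}E_N+\frac{AN^{1/2-\sigma}}{\sqrt{2\sigma-1}}\sqrt{\frac\pi2}\,E_N .
\]
This implies \eqref{L3}, because $N^{\sigma+1}2^{-N}$ is bounded.
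\end{proof}

\section{The Neumann series for the regular solution}

We can now state and prove the theorem. With $\varphi_k$ from \eqref{phik} (equivalently, from Lemma \ref{spps} when it applies), put $\beta_n(0)=0$ and, for $x>0$,
\begin{equation}\label{beta}
\beta_n(x)=(4n+1)\sum_{k=0}^n\frac{l_{2k,2n}}{x^{2k}}\bigl(\varphi_k(x)-c_{k,l}x^{2k+l+1}\bigr).
\end{equation}
Denote
\[
R_N(x,t)=\sum_{n=0}^N\frac{\beta_n(x)}{x}P_{2n}\Bigl(\frac tx\Bigr),\qquad
u_{l;N}(\omega,x)=y_l(\omega,x)+\sum_{n=0}^N(-1)^n\beta_n(x)j_{2n}(\omega x).
\]

\begin{theorem}\label{main}
Let $l\ge-1/2$ and let $q$ satisfy \eqref{hyp}. For every $x\in(0,b]$ there is a unique $R(x,\cdot)\in L_2(0,x)$ such that
\begin{equation}\label{cos}
u_l(\omega,x)=y_l(\omega,x)+\int_0^xR(x,t)\cos\omega t\,dt,\qquad\omega\in\mathbb{C},
\end{equation}
and it satisfies
\begin{equation}\label{rate}
\varepsilon_N(x):=\|R(x,\cdot)-R_N(x,\cdot)\|_{L_2(0,x)}\le C\Bigl(\frac xN\Bigr)^{l+3/2-\alpha},\qquad N\ge1 .
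\end{equation}
The representation \eqref{nsbf} holds with the coefficients \eqref{beta}. The series converges uniformly in $(x,\omega)$ for $x\in[0,b]$ and $\omega$ in any horizontal strip, in particular in any bounded set. For $N\ge0$ and $\kappa>0$,
\begin{align}
|u_l(\omega,x)-u_{l;N}(\omega,x)|&\le\sqrt x\,\varepsilon_N(x), &&\omega\in\mathbb{R},\label{real}\\
|u_l(\omega,x)-u_{l;N}(\omega,x)|&\le\left(\frac{\sinh2\kappa x}{2\kappa}\right)^{1/2}\varepsilon_N(x), &&|\im\omega|\le\kappa .\label{strip}
\end{align}
If $|\omega|\le\omega_0$ and $N>\omega_0x/2$, then
\begin{equation}\label{fact}
|u_l(\omega,x)-u_{l;N}(\omega,x)|\le\frac{Cx^{l+2-\alpha}e^{|\im\omega|x}}{N^{l+1-\alpha}}\cdot\frac1{(2N+2)!}\Bigl(\frac{\omega_0x}{2}\Bigr)^{2N+2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x\in(0,b]$. By Proposition \ref{decay}, the even entire function
\[
f(z)=u_l(z/x,x)-y_l(z/x,x)
\]
satisfies the hypothesis of Lemma \ref{key} with $\sigma=l+2-\alpha>1/2$ and $A=Cx^\sigma$. This gives \eqref{cos} with $R(x,t)=r(t/x)/x$.

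Comparing powers of $\omega$ in \eqref{cos} with the aid of \eqref{yl} and \eqref{phik}, we find
\[
\int_0^xR(x,t)t^{2k}\,dt=\varphi_k(x)-c_{k,l}x^{2k+l+1}.
\]
Hence $a_n=(4n+1)\int_0^xR(x,t)P_{2n}(t/x)\,dt=\beta_n(x)$, and therefore
\[
h_N(\omega x)=u_l(\omega,x)-u_{l;N}(\omega,x),\qquad E_N=\sqrt x\,\varepsilon_N(x).
\]
Now \eqref{rate} is \eqref{L3}. The bounds \eqref{real} and \eqref{strip} are \eqref{L1} with $y=0$ and $y=\kappa x$. Inserting \eqref{L3} into \eqref{L2} gives \eqref{fact}. Finally, \eqref{rate} and \eqref{strip} imply \eqref{nsbf} and its uniform convergence, since all the terms vanish at $x=0$.
\end{proof}

\begin{remark}
By uniqueness, $R$ is the kernel of \cite{KTC}. Any other bound for $\varepsilon_N$, such as those found there for smooth potentials, may thus be used in \eqref{real} and \eqref{strip}. The coefficient estimate of \cite[Theorem 4.3]{KTC} also follows:
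\[
|\beta_N(x)|\le\sqrt{4N+1}\,E_{N-1}\le\frac{Cx^{l+2-\alpha}}{(N-1)^{l+1-\alpha}},\qquad N\ge2 .
\]
\end{remark}

\begin{remark}\label{factor}
In \cite[Theorem 5.1]{KTC} the bound \eqref{fact} is stated with $cx$ in place of $Cx^{l+2-\alpha}$, where $c$ does not depend on $x$. For $\alpha\le l+1$, and so for all $l\ge0$, that form follows from \eqref{fact} because $x^{l+2-\alpha}\le b^{l+1-\alpha}x$. For $\alpha>l+1$ it follows with $c=Cx^{l+1-\alpha}$, and in general the dependence of $c$ on $x$ cannot be removed.

To see this, take $l=-1/2$, $q(x)=x^{-7/4}$ and $\alpha=7/8$, which satisfy all the assumptions of \cite{KTC}. The successive approximations for \eqref{volterra} give, as $x\to0$,
\[
\varphi_k(x)=x^{2k+1/2}\bigl(c_{k,l}+d_kx^{1/4}+O(x^{1/2})\bigr),\qquad
\bigl(2k+\tfrac14\bigr)^2d_k=c_{k,l}+2k(2k-1)d_{k-1},
\]
with $d_{-1}=0$. For $k=0,1,2$ we have $c_{k,l}=1,\frac12,\frac38$ and $d_k=16,\frac{520}{81},\frac{33442}{7803}$. By \eqref{beta},
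\[
\beta_2(x)=\tfrac98(35d_2-30d_1+3d_0)\,x^{3/4}+O(x),\qquad 35d_2-30d_1+3d_0>5 .
\]
On the other hand, $u_l-u_{l;1}=\beta_2(x)(\omega x)^4/945+O(\omega^6)$ for fixed $x$. The bound with the factor $cx$, applied with $N=1$ and $\omega_0=\omega\to0^+$, would therefore force $\beta_2(x)=O(x)$, a contradiction.
\end{remark}

\end{document}
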